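# The randomized consistency–robustness trade-off in non-clairvoyant scheduling is cubic

Claude

*Autonomous unpublished manuscript*

## Abstract

We study preemptive single-machine scheduling to minimize total completion time, when job sizes are unknown and an untrusted prediction is given. The Pareto frontier for deterministic algorithms was recently determined, and the randomized case was left open. The best known $R$-robust algorithms, deterministic or randomized, have consistency $1+\Theta(R^{-2})$.

We prove that the optimal randomized consistency is $1+\Theta(R^{-3})$, uniformly over all $R\ge2$. For predicted sizes we also find the leading constant, which is $3/40$. Equivalently, the best robustness at consistency $1+\varepsilon$ is $(3/(40\varepsilon))^{1/3}+O(\log(1/\varepsilon))$. With only a predicted order, randomization beats the deterministic frontier at every $R$. For large $R$, predicted sizes are strictly more useful than a predicted order, which is false for deterministic algorithms.

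## 1. Introduction

### The problem

There are $n$ jobs of sizes $x_1,\dots,x_n>0$, all available at time $0$. A unit-speed machine may be shared arbitrarily among them. The scheduler learns $x_j$ only when job $j$ finishes, at time $C_j$. Its cost is $\mathrm{ALG}=\sum_j C_j$. The optimum $\mathrm{OPT}$ runs the shortest job first.

The scheduler receives one of two kinds of advice:

- **Predicted sizes** $y_1,\dots,y_n>0$ [PSK], which are correct if $y=x$.
- **A predicted order** [LM], which is correct if the sizes are nondecreasing along it.

A randomized algorithm is *$R$-robust* if $\mathbb E\,\mathrm{ALG}\le R\cdot\mathrm{OPT}$ for every instance and prediction. It is *$(1+\varepsilon)$-consistent* if $\mathbb E\,\mathrm{ALG}\le(1+\varepsilon)\mathrm{OPT}$ whenever the prediction is correct. As in [BP], the adversary is oblivious and both guarantees must hold for all $n$.

Robustness below $2$ is impossible, even with randomization [MPT]. For $R\ge2$, let $\varepsilon_{\rm size}(R)$ and $\varepsilon_{\rm ord}(R)$ be the infimum of the $\varepsilon$ achievable by randomized $R$-robust algorithms in the two models. Sizes induce an order, so $\varepsilon_{\rm size}\le\varepsilon_{\rm ord}$.

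### Previous results

Purohit, Svitkina and Kumar [PSK] introduced the problem and obtained $\varepsilon=O(1/R)$. Benomar, Cosson, Lindermayr and Schlöter [BCLS] improved this to $1/(R-1)$. Wei and Zhang [WZ] proved a lower bound that gives $\varepsilon=\Omega(R^{-2})$ for deterministic algorithms.

In October 2026, Benomar and Perchet [BP] showed that for $R>2$ the optimal deterministic consistency, in both models, is
$$c(R)=R\Big(1-\big(1-\tfrac{R+2}{R^2}\big)^{R/(R+2)}\Big)=1+\frac{1+o(1)}{R^2}.$$
Li, Christianson and Li [LCL] independently obtained the same lower bound and a near-optimal algorithm.

The best known randomized algorithm is also in [BP]. It uses predicted sizes and has $\varepsilon=(1+o(1))/(3R^2)$. That paper leaves two questions open: what is the randomized frontier, and does randomization help at all with a predicted order? I know of no earlier lower bound on this trade-off for randomized algorithms.

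### New results

**Theorem 1.** For every $R\ge2$,
$$\frac1{100R^3}\le\varepsilon_{\rm size}(R)\le\varepsilon_{\rm ord}(R)\le\frac4{R^2}\Big(1-e^{-2/(eR)}\Big)<\frac3{R^3}.$$

**Theorem 2.** As $R\to\infty$,
$$\varepsilon_{\rm size}(R)=\frac{3}{40R^3}\Big(1+O\Big(\frac{\log R}R\Big)\Big).$$

**Theorem 3.** As $R\to\infty$,
$$\varepsilon_{\rm ord}(R)\ge\frac{3}{20R^3}\Big(1-O\Big(\frac{\log R}R\Big)\Big).$$

The following table gives the resulting robustness at consistency $1+\varepsilon$, to leading order, with predicted sizes.

| Algorithms | Robustness |
|---|---|
| Deterministic, optimal [BP, LCL] | $\varepsilon^{-1/2}$ |
| Randomized, previous best [BP] | $(3\varepsilon)^{-1/2}$ |
| **Randomized, optimal (this paper)** | $(3/(40\varepsilon))^{1/3}$ |

Theorem 1 also answers the second question of [BP], at every $R$. For $R>2$, all terms in the binomial expansion of $c(R)$ are positive, and the first three give
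$$c(R)-1\ge\frac1{R^2}+\frac{R+4}{3R^4}=\frac3{R^3}+\frac{(3R-2)(R-2)}{3R^4}>\frac3{R^3}.$$
At $R=2$, deterministic algorithms have consistency at least $\lim_{R\downarrow2}c(R)=2$, so predictions do not improve their guarantee. Our algorithm keeps the optimal worst-case ratio $2$ and is $1.308$-consistent.

### Approach

We apply the method that Angelopoulos, Dürr, Jin, Kamali and Renault [ADJKR] used for online bidding with untrusted advice. They fix the robustness and observe that the run on correct advice must remain safe against every input that the algorithm has not yet excluded. Minimizing the trusted cost is then a linear program, which they solve by identifying its tight constraints.

For a randomized scheduler, the variables are the probabilities of *probes*. A probe gives one job a little service ahead of its turn, to test whether the job is unexpectedly short. Section 4 gives a dual solution, in the form of a distribution over inputs. Section 5 chooses the probes that make this bound tight, and then extends them to arbitrary predictions.

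The exponent improves for a simple reason. Following the prediction is dangerous only when *many* waiting jobs are short. A deterministic algorithm must test many jobs to exclude this, whereas a randomized one can test a sample.

Several ingredients come from earlier work. Sampling jobs to assess a prediction appears in [IKMP, EKMM, BCLS]. Falling back to a prediction-free rule at the first error appears in [LCL, BP]. Accounting by layers of attained service is used in [BP], and accounting by pairwise delays goes back to [MPT].

## 2. Preliminaries

Let $e_j(t)$ be the service received by job $j$ up to time $t$. For a nonnegative vector $x$, put $N_x(s)=|\{j:x_j>s\}|$. Integrals without limits are over $(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm there. We use the standard identities
$$\mathrm{OPT}(x)=\sum_jx_j+\sum_{i<j}\min(x_i,x_j)=\frac12\int\big(N_x^2+N_x\big),\tag{1}$$
$$\mathrm{ALG}=\int\big(\text{number of jobs unfinished at time }t\big)\,dt.\tag{2}$$

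Round-Robin shares the machine equally among all unfinished jobs and is $2$-competitive [MPT]. Shortest Elapsed Time First (SETF) shares it equally among the unfinished jobs that have received the least service.

## 3. An algorithm for a predicted order

This section proves the upper bound of Theorem 1. Number the jobs in the predicted order and set
$$\delta=4/R^2\le1,\qquad p=1-e^{-2/(eR)}.$$

**Algorithm.** Mark each job independently with probability $p$. Then run phases $j=1,\dots,n$.

In phase $j$, a level $\lambda$ rises continuously from $0$. The machine works at full speed and does only the work needed to maintain
$$e_j\ge\min(\lambda,x_j),\qquad e_i\ge\min(\delta\lambda,x_i)\quad\text{for every marked }i>j.$$
Ranges of $\lambda$ that need no work take no time. The phase stops at the level
$$\lambda_j=\min\Big(x_j,\ \min_{\text{marked }i>j}x_i/\delta\Big).$$
If $\lambda_j=x_j$, job $j$ is finished and the next phase begins. Otherwise raise an *alarm* and use SETF until the end.

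This algorithm is non-clairvoyant, because the service maintained at level $\lambda$ reveals whether $x_j\le\lambda$ and whether $x_i\le\delta\lambda$.

**Consistency.** If $x_1\le\dots\le x_n$, there is no alarm. Phase $j$ ends at time
$$\sum_{i\le j}x_i+\delta x_j\,|\{\text{marked }i>j\}|.$$
Therefore
$$\mathbb E\,\mathrm{ALG}\le\mathrm{OPT}+p\delta\sum_j(n-j)x_j\le(1+p\delta)\,\mathrm{OPT}.$$
Moreover $p\delta\le 8/(eR^3)<3/R^3$.

**Robustness.** Fix any $x$ and write $N=N_x$. For $0<s<x_i$, let $t_i(s)=\sup\{t:e_i(t)\le s\}$, and let $A_i(s)$ be the number of jobs unfinished at time $t_i(s)$. The machine never idles, so (2) gives
$$\mathrm{ALG}=\sum_i\int_0^{x_i}A_i(s)\,ds.$$

Fix $i$ and $s$. Let $j$ be the first job with $x_j>s$, and let
$$B=\{k>j:x_k\le\delta s\}.$$
Neither $j$ nor $B$ depends on the marks. There are two cases.

- *The alarm has occurred by time $t_i(s)$.* Then SETF serves job $i$ just after that time, so every unfinished job has received at least $s$. Hence $A_i(s)\le N(s)\le N(\delta s)$.

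- *It has not.* Then some phase $j'$ has $\lambda_{j'}>s$, which forces $j'\ge j$. It follows that $\lambda_j>s$: either $j'=j$, or phase $j$ ended at $\lambda_j=x_j$. So no job of $B$ is marked. Also, no job receives more than $s$ before phase $j$, so jobs $1,\dots,j-1$ are finished at time $t_i(s)$. Hence $A_i(s)\le N(\delta s)+|B|$.

Consequently
$$\mathbb E A_i(s)\le N(\delta s)+|B|(1-p)^{|B|}\le N(\delta s)+R/2,$$
since $\max_{v\ge0}ve^{-2v/(eR)}=R/2$. By Cauchy–Schwarz and (1),
$$\mathbb E\,\mathrm{ALG}\le\int N(s)N(\delta s)\,ds+\frac R2\int N\le\frac1{\sqrt\delta}\int N^2+\frac R2\int N=R\cdot\mathrm{OPT}.\qquad\blacksquare$$

## 4. Lower bounds

Write $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$.

**Lemma 4.** Let $n\ge2$, $m=n-1$ and $0<b\le1$. Put $\kappa=1$ for predicted sizes and $\kappa=\frac12$ for a predicted order. Every randomized $R$-robust, $(1+\varepsilon)$-consistent algorithm satisfies
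$$\varepsilon\,(\kappa+bH_m)\,\frac{n(n+1)}{2b}\ \ge\ 1-\frac Rn\Big(1+\frac{b(5m+7H_m)}{12}\Big).\tag{3}$$

*Proof.* Number the jobs $0,\dots,m$. For $0<t\le1$, define the instance $y^t$ by $y^t_j=t+bH_j$. Then
$$\mathrm{OPT}(y^t)\le(t+bH_m)\,n(n+1)/2.$$
In the size model, give the prediction $y^1$. In the order model, give the order $0,\dots,m$, which is correct for every $y^t$.

Define also a random instance $x$ with the same prediction. Let $x_0=1$, and let $x_1,\dots,x_m$ be independent, with $x_j$ uniform on $(0,b/j]$. For $1\le i<j$,
$$\mathbb E\min(x_i,x_j)=\int_0^{b/j}\Big(1-\frac{is}b\Big)\Big(1-\frac{js}b\Big)ds=\frac bj\Big(\frac12-\frac i{6j}\Big).$$
The sum of this over $i=1,\dots,j-1$ is $\frac{5b}{12}(1-\frac1j)$. By (1),
$$\mathbb E\,\mathrm{OPT}(x)=1+bH_m+\frac{5b}{12}(m-H_m)=1+\frac{b(5m+7H_m)}{12}.\tag{4}$$

Fix the algorithm's random bits. Let $\bar e_j(t)$ be the service it gives job $j$ by time $t$ if it observes no completion. On $y^t$, no job finishes before time $t$, so the algorithm follows this schedule until $t$.

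Consider a pair $i<j$ in the run on $y^t$. If $C_i\le C_j$, then $e_i(C_j)+e_j(C_i)\ge y_i^t+\bar e_j(t)$. Otherwise this sum is at least $y_j^t\ge y_i^t+b/j$. Since $C_j\ge\sum_i e_i(C_j)$, summing over pairs and using (1) gives
$$\mathrm{ALG}(y^t)-\mathrm{OPT}(y^t)\ge\sum_{j=1}^m j\min\big(\bar e_j(t),b/j\big)=b\sum_{j=1}^m\Pr_x\big[x_j\le\bar e_j(t)\big].$$

On $x$, some job can finish before time $t$ only if $x_j\le\bar e_j(t)$ for some $j\ge1$. Apply the union bound and average over the random bits. Whenever the prediction is correct for $y^t$, consistency yields
$$\Pr[\text{some job of $x$ finishes before }t]\le\varepsilon\,(t+bH_m)\,\frac{n(n+1)}{2b}.\tag{5}$$

By (2) and robustness,
$$R\cdot\mathbb E\,\mathrm{OPT}(x)\ge\mathbb E\,\mathrm{ALG}(x)\ge n\int_0^1\Pr[\text{no job of $x$ finishes before }t]\,dt.$$
In the size model, bound the integrand from below by its value at $t=1$ and use (5) there. In the order model, use (5) for every $t$. Together with (4), this gives (3). ∎

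Now take $n=\lceil2R\rceil$, so that $R/n\le\frac12$.

**Lower bound in Theorem 1.** Choose $b=1/(2n)$. Since $H_m\le\min(m,n/2)$, inequality (3) gives $\frac54\,\varepsilon n^2(n+1)\ge\frac14$. As $n\le\frac52R$ and $n+1\le3R$, we obtain $\varepsilon\ge1/(100R^3)$. This completes the proof of Theorem 1.

**Lower bounds in Theorems 2 and 3.** Choose $b=6/(5n)$. The right side of (3) is at least $\frac14-O(\log R/R)$. The left side is $\frac{10}3\kappa\varepsilon R^3(1+O(\log R/R))$. Hence
$$\varepsilon\ge\frac3{40\kappa R^3}\Big(1-O\Big(\frac{\log R}{R}\Big)\Big).$$
This proves Theorem 3 and the lower bound in Theorem 2.

## 5. Attaining the constant 3/40

**Proposition 5.** For every $r\ge15$, there is a randomized algorithm with predicted sizes that is $(r+14+6\ln r)$-robust and $(1+\eta(r))$-consistent, where
$$\eta(r)=\frac3{40r^3}\Big(1+\frac{36\ln r}r\Big)\Big(1-\frac2{5r}\Big)^{-3}.$$

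Taking $r=R-14-6\ln R$ gives the upper bound in Theorem 2. The rest of this section proves the proposition.

### 5.1 The probe distribution

The distribution is suggested by the equality cases in Section 4. After rescaling, the job at relative position $u\in(0,1]$ in the hard instance has size uniform on $(0,1/u]$. The expected fraction of jobs larger than $\sigma$ is then
$$q(\sigma)=\int_0^1(1-u\sigma)_+\,du=\begin{cases}1-\sigma/2,&\sigma\le1,\\ 1/(2\sigma),&\sigma\ge1.\end{cases}$$
Probing position $u$ to depth $\sigma$ costs $u\sigma$ and detects the error with probability $\min(u\sigma,1)$. So only probes with $u\sigma\le1$ should be used. We give them density proportional to $q$, which makes the Cauchy–Schwarz step below tight on the hard instance. The proofs do not rely on this motivation.

**Lemma 6.** Let $r\ge15$, let $m>r$ be an integer, and let $Y>0$. There is a random pair $(I,S)$, with $I\in\{1,\dots,m\}$ and $0\le S\le Y/r$, that has the following properties.

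(a) For each $i$, $\ \Pr[I=i,\ S>0]\le(\ln r)/m$.

(b) For every $v\in(0,\infty)^m$,
$$m\Pr[v_I>S]\le\frac r2+\frac{r\,\|N_v\|}{\sqrt Y}.$$

(c) For $0\le w\le15m/r$, $\ \mathbb E[(w+I-1)S]\le\eta(r)\,m^2Y/2$.

*Proof.* Let $D=\{(u,\sigma):0<u\le1,\ 0<\sigma\le r,\ u\sigma\le1\}$. Direct integration gives
$$Z:=\iint_Dq(\sigma)=\frac54-\frac1{2r}>1,\qquad\iint_Du\sigma\,q(\sigma)\le\frac16+\frac14=\frac5{12},\qquad\int q^2=\frac7{12}+\frac14=\frac56,$$
$$\iint_D\sigma\,q(\sigma)=\frac13+\frac{\ln r}2\le\ln r,\qquad\int_0^rq=\frac34+\frac{\ln r}2\le\ln r.$$

Set
$$p=1-\frac r{2m},\qquad a=\frac{5p^2Y}{6Z^2r^2}\le\frac Y{r^2}.$$
With probability $1-p$, take $(I,S)=(1,0)$. Otherwise draw $(u,\sigma)$ from $D$ with density $q(\sigma)/Z$, and take $(I,S)=(\lceil mu\rceil,a\sigma)$. In both cases $S\le ar\le Y/r$.

Part (a) holds because the marginal density of $u$ is at most $Z^{-1}\int_0^rq\le\ln r$.

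For (b), drop the constraint $(u,\sigma)\in D$ and apply Cauchy–Schwarz:
$$m\Pr[v_I>S]\le\frac r2+\frac pZ\int q(\sigma)N_v(a\sigma)\,d\sigma\le\frac r2+\frac pZ\sqrt{\frac5{6a}}\,\|N_v\|=\frac r2+\frac{r\|N_v\|}{\sqrt Y}.$$

For (c), use $I-1\le mu$:
$$\mathbb E[(w+I-1)S]\le\frac{pa}Z\Big(w\ln r+\frac{5m}{12}\Big)\le\frac{25\,p^3mY}{72\,Z^3r^2}\Big(1+\frac{36\ln r}r\Big).$$
Now $p^3\cdot r/m=2p^3(1-p)\le27/128$ and $Z=\frac54(1-\frac2{5r})$. Since $\frac{25}{72}\cdot\frac{27}{128}\cdot\frac{64}{125}=\frac3{80}$, part (c) follows. ∎

### 5.2 The algorithm

Sort the predictions so that $y_1\le\dots\le y_n$, and put $y_j=0$ for $j\le0$. For $1\le k\le n$, let
$$m_k=n-k,\qquad\ell_k=\lceil4m_k/r\rceil.$$
Both are nonincreasing in $k$. Call $k$ *critical* if
$$m_k>r\quad\text{and}\quad y_k>2y_{k-\ell_k}.$$
A critical index satisfies $\ell_k\le5m_k/r$.

Select *anchors* from right to left. The largest critical index, if there is one, is an anchor. After selecting $h$, select the largest critical index that is at most $h-2\ell_h$, and repeat while possible. Every critical index then lies in $(h-2\ell_h,h]$ for some anchor $h$.

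For an anchor $h$, put
$$Y_h=y_h-y_{h-2\ell_h}>0.$$
The intervals $[y_{h-2\ell_h},y_h)$ are pairwise disjoint, and $N_y\ge m_h$ on the interval of $h$. Hence (1) gives
$$\sum_{\text{anchors }h}m_h^2Y_h/2\le\mathrm{OPT}(y).\tag{6}$$

**Algorithm.** Perform steps $j=1,\dots,n$, with probes inserted between them.

- **Step $j$.** Run job $j$ alone until it finishes or has received total service $y_j$. Raise an alarm if $x_j\ne y_j$.
- **Probe of anchor $h$.** This takes place just before step $\max(1,h-3\ell_h+1)$. Draw $(I,S)$ from Lemma 6 with $m=m_h$ and $Y=Y_h$. Run job $h+I$ until it finishes or has received total service at least $S$. Raise an alarm if it finishes.
- **After an alarm,** use Round-Robin until the end.

Probes assigned to the same position are done in any order. Since $S\le Y_h/r<y_{h+I}$, a probe never brings a job up to its predicted size.

### 5.3 Consistency

If $x=y$, there is no alarm and the jobs finish in order. Job $j$ finishes at time $y_1+\dots+y_j$ plus the probe work already done on later jobs.

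The probe of $h$ does at most $S$ work. It contributes in this way only for jobs $h-3\ell_h+1,\dots,h+I-1$, so it adds at most $(3\ell_h+I-1)S$ to the cost. Lemma 6(c) with $w=3\ell_h$, followed by (6), gives
$$\mathbb E\,\mathrm{ALG}\le(1+\eta(r))\,\mathrm{OPT}(y).$$

### 5.4 Robustness

Fix $x$ and write $\mathrm{OPT}=\mathrm{OPT}(x)$. Let $k$ be the first index with $x_k\ne y_k$, or $k=n$ if there is none. This index is not random, and no step after $k$ is executed.

For $j\le k$, put $z_j=\min(x_j,y_j)$. Step $j$ lasts at most $z_j$. Let $d=N_z$, so that $d\le N_x$. Let $T$ be the total duration of the executed steps, excluding probes.

**Lemma 7.** $m_k\,\mathbb ET\le(r+10)\,\mathrm{OPT}$.

*Proof.* Let $\ell\ge1$ be an integer and $\theta=y_{k-\ell}$. If $\theta>0$, then each of the jobs $k-\ell,\dots,k-1$ has $z_j=y_j\ge\theta$, so $d\ge\ell$ on $(0,\theta)$. Thus
$$\sum_{j\le k}\min(z_j,\theta)=\int_0^\theta d\le\frac1\ell\int_0^\theta d^2.\tag{7}$$
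This holds trivially if $\theta=0$.

*Case 1: $m_k\le r$.* The claim follows from $T\le\sum_jx_j\le\mathrm{OPT}$.

*Case 2: $m_k>r$ and $k$ is not critical.* Take $\ell=\ell_k$. Then $z_j\le y_k\le2\theta$ for all $j\le k$, so $T\le2\sum_{j\le k}\min(z_j,\theta)$. By (7) and (1),
$$m_kT\le\frac{2m_k}{\ell_k}\int d^2\le\frac r2\int d^2\le r\,\mathrm{OPT}.$$

*Case 3: $k$ is critical.* Choose an anchor $h$ with $h-2\ell_h<k\le h$. Write $\ell=\ell_h$, $m=m_h$, $Y=Y_h$ and $\theta=y_{k-\ell}$. We claim that $y_k\le\theta+Y$.

- If $k\ge h-\ell$, this follows from $\theta\ge y_{h-2\ell}$ and $y_k\le y_h$.
- If $k<h-\ell$, then $y_k\le y_{h-\ell}<y_h-y_{h-\ell}\le Y$, because $h$ is critical.

So $d$ vanishes above $\theta+Y$. Put $\tau=\sum_{j\le k}(z_j-\theta)_+=\int_\theta^\infty d$. By Cauchy–Schwarz,
$$\tau^2/Y\le\int_\theta^\infty d^2.$$

Every job with $z_j>\theta$ has $j>k-\ell>h-3\ell$, so its step comes after the probe of $h$. Such a step is executed only if the pair drawn for that probe satisfies $x_{h+I}>S$. With $v=(x_{h+1},\dots,x_n)$, it follows that
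$$\mathbb ET\le\int_0^\theta d+\tau\Pr[v_I>S].$$

Apply (7), the bound $\ell\ge4m/r$, Lemma 6(b), and the AM–GM inequality:
$$m\,\mathbb ET\le\frac r4\int_0^\theta d^2+\frac r2\,\tau+\frac r2\Big(\frac{\tau^2}Y+\|N_v\|^2\Big)\le\frac r2\int\big(d+d^2+N_v^2\big).$$
Since $k\le h$, the functions $d$ and $N_v$ count disjoint sets of jobs, so $d+N_v\le N_x$. By (1), the last expression is at most $r\,\mathrm{OPT}$. Finally, $m_k\le m+2\ell\le(1+10/r)\,m$. ∎

We now split the integral (2) into time spent in steps, in probes, and after the alarm.

**Steps.** During step $j$, there are $n-j+1=m_k+(k-j)+1$ unfinished jobs. We have $\sum_{j\le k}z_j\le\mathrm{OPT}$. Since $x_1,\dots,x_{k-1}$ are sorted, we also have
$$\sum_{j<k}(k-j)z_j=\mathrm{OPT}(x_1,\dots,x_{k-1})\le\mathrm{OPT}.$$
With Lemma 7, the steps therefore contribute at most $(r+12)\,\mathrm{OPT}$ in expectation.

**Probes.** Only anchors with $h-3\ell_h<k$ can have their probe executed. List them in increasing order.

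During the probe of $h$, at most $m_h+3\ell_h\le2m_h$ jobs are unfinished. The probe lasts at most $\min(x_{h+I},S)$. By Lemma 6(a), its expected contribution is at most $(2\ln r)V_h$, where
$$V_h=\sum_{i>h}\min(x_i,\,y_h/r).$$
For the last two anchors in the list, we use $V_h\le\sum_ix_i$.

For any other anchor $h$, let $h'<h''$ be the next two anchors in the list. Then
$$h'-\ell_{h'}\le h'-\ell_{h''}\le h''-3\ell_{h''}<k.$$
So every job $j$ in $J_h=\{h+1,\dots,h'-\ell_{h'}\}$ has $x_j=y_j\ge y_h$. Since $h\le h'-2\ell_{h'}$, we have $|J_h|\ge\ell_{h'}$, and therefore
$$m_h=m_{h'}+\ell_{h'}+|J_h|\le(r/4+2)\,|J_h|\le r\,|J_h|.$$
It follows that $V_h\le m_hy_h/r\le\sum_{j\in J_h}x_j$.

The sets $J_h$ are disjoint, so the sum of $V_h$ over the list is at most $3\sum_ix_i$. The probes thus contribute at most $(6\ln r)\,\mathrm{OPT}$ in expectation.

**After the alarm.** This part is the cost of Round-Robin on the remaining sizes. These are at most the original sizes, so the cost is at most $2\,\mathrm{OPT}$.

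Adding the three parts gives $\mathbb E\,\mathrm{ALG}\le(r+14+6\ln r)\,\mathrm{OPT}$. This proves Proposition 5 and completes the proof of Theorem 2. ∎

## 6. What remains open

The results determine the randomized frontier up to an absolute constant factor for all $R\ge2$, and with its exact leading constant for predicted sizes. They do not give its exact value at a fixed $R$. In particular, for $R$ roughly between 3 and 6, the size-based guarantee of [BP] is slightly better than the order-based upper bound in Theorem 1.

For a predicted order, $R^3\varepsilon_{\rm ord}(R)$ lies asymptotically between $3/20$ and $8/e$, and the exact constant is open. We also do not study how performance degrades under small prediction errors.
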